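\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Ultraproducts and the Decision Problem for Finite Complexes}
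\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite complexes with finite fundamental group have a decidable first-order theory, where quantifiers range over maps from finite complexes. The theories of the profinite completion and of the $p$-completions are always decidable. The theory of the complex itself is decidable exactly when its universal cover is a rational H-space. In that case a comparison of ultrapowers shows that the map to the profinite completion is elementary. In every other case the theory is equivalent to true arithmetic.

We then show that two simply connected finite rational H-spaces have the same theory if and only if they have the same Mislin genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Extension Problem}
Let $A\subseteq B$ and $X$ be finite complexes. The \emph{extension problem} asks whether a given map $f\colon A\to X$ extends over $B$. Its algorithmic study goes back to Brown \cite{Bro57}, who solved it for simply connected targets with finite homotopy groups. For other simply connected targets the picture is more recent.
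\begin{enumerate}
\item {\bf The stable range:} \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner gave an algorithm when the dimension of $B$ is less than about twice the connectivity of $X$ \cite{CKMVW14a}.
\item {\bf Spheres:} The same authors showed that without this bound the problem is undecidable for even spheres \cite{CKMVW14b}. Vok\v{r}\'inek showed that it is decidable for odd spheres \cite{Vok17}.
\item {\bf Rational H-spaces:} Manin gave an algorithm for every target that is rationally an H-space. For all other targets he showed that the problem is at least as hard as certain cases of Hilbert's tenth problem \cite{Man23}.
\end{enumerate}

\subsection{More Than One Quantifier}
An extension problem is a statement with a single existential quantifier. Many natural questions have more. For example, we can ask whether \emph{every} map $A\to X$ extends over $B$. We can also ask whether some extension of $f$ over $B$ fails to extend over a third complex. The set $[A,X]$ is usually infinite, so an algorithm for the extension problem does not answer such questions by itself.

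Allowing arbitrary alternations of quantifiers leads to the \emph{homotopy language} of Kan complexes. It is an instance of Makkai's logic with dependent sorts \cite{Mak95}, and it was studied from the homotopical point of view by Bardomiano Mart\'inez and Henry \cite{BH25}. Every homotopy type $X$ has a complete theory $\Th(X)$ in this language. This gives a homotopical version of Tarski's decision problem:
\begin{center}
\emph{For which finite complexes $X$ is $\Th(X)$ decidable?}
\end{center}
We have not seen the question posed in this generality, and the only cases we know to have been treated are the existential ones above. We answer it for all complexes with finite fundamental group.

\subsection{The Algebraic Model}
Two facts from algebra suggest the answer. First, a finitely generated nilpotent group has a decidable theory exactly when it is virtually abelian \cite{Ers72}. Second, the ring $\Z$ is undecidable, while the rings $\Z_p$ and $\Zh$ are decidable.

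We will see that the completions of a finite complex behave like these complete rings. The complex itself behaves like the \emph{group} $\Z$ or like the \emph{ring} $\Z$, depending on its rational homotopy type. The groups $\Z$ and $\Zh$ have isomorphic ultrapowers, and we lift this isomorphism to spaces.

\subsection{Main Results}
Throughout the introduction $X$ is a connected finite simplicial set with finite fundamental group. We write $\widehat X$ for its profinite completion and $X_p$ for the result of $p$-completing its higher homotopy groups (\cref{sub:completions}). We begin with the completions, where no rational hypothesis is needed.

\begin{introthm}[\cref{thm:completions}]
Given $X$, a formula $\varphi$ and a map $f\colon A\to X$, one can decide algorithmically
\begin{enumerate}
\item whether $\varphi(f)$ holds in $\widehat X$,
\item whether it holds in $X_p$ for a given prime $p$,
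\item whether it holds in $X_p$ for all primes, and whether it holds for almost all primes.
\end{enumerate}
The set of primes at which it holds has a rational Dirichlet density.
\end{introthm}

Next we solve the decision problem for $X$ itself.

\begin{introthm}[\cref{thm:dichotomy}]
The following are equivalent.
\begin{enumerate}
\item The universal cover of $X$ is a rational H-space.
\item The map $X\to\widehat X$ preserves and reflects the truth of every formula.
\item $\Th(X)$ is decidable.
\item The ultraproducts $\prod_\U X_p$, for non-principal ultrafilters $\U$ on the primes, all have the same theory.
\end{enumerate}
If these conditions fail, then $\Th(X)$ is many-one equivalent to true arithmetic.
\end{introthm}

The positive half extends Manin's decidability theorem in two ways: from one quantifier to all formulas, and from simply connected targets to finite fundamental groups. The negative half is unconditional and gives the exact degree of the theory. It uses alternating quantifiers, so it does not imply the hardness results of \cite{CKMVW14b,Man23} for the extension problem.

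Finally, we classify the decidable theories in the simply connected case.

\begin{introthm}[\cref{thm:genus}]
Two simply connected finite complexes with the same theory have the same Mislin genus. For rational H-spaces the converse holds.
\end{introthm}

\subsection{Outline}
\cref{sec:review} introduces the language and collects the results that we quote. \cref{sec:completions} translates formulas about $X$ and its completions into formulas about rings. \cref{sec:H} treats rational H-spaces using ultraproducts. \cref{sec:nonH} treats all other complexes and finishes the proof of the dichotomy. \cref{sec:examples} contains the result on the genus and two examples, and \cref{sec:future} lists some remaining questions.

\subsection{Background}
We use simplicial groups, the Kan loop group $G(-)$ and the classifying complex $\Wb$, as in \cite{GJ99}. We also use obstruction theory and basic first-order logic. The deeper inputs are the theorems of Ax, Kochen, Ershov and J.~Robinson (\cref{sub:rings}) and Curtis's connectivity theorem (\cref{thm:curtis}).

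\subsection{Notation}
\begin{enumerate}
\item The letter $R$ always denotes one of the rings $\Z$, $\Z_p$ and $\Zh=\prod_p\Z_p$.
\item A space is \emph{admissible} if it is connected, its fundamental group is finite and its higher homotopy groups are finitely generated. By Serre's theorem, a connected finite complex with finite fundamental group is admissible.
\item If a finite group $\pi$ acts on a simplicial set $K$, then $K_\pi=W\pi\times_\pi K$ is the Borel construction.
\item A \emph{rational H-space} is a simply connected space whose rationalization is a product of Eilenberg--Mac Lane spaces. For finite complexes this means that the rational cohomology is an exterior algebra on odd generators.
\end{enumerate}

\section{Review of Concepts}\label{sec:review}

\subsection{The Homotopy Language}
We only need the finitary part of the language of \cite{BH25}.

\begin{definition}
A \emph{context} is a finite simplicial set. \emph{Formulas} are generated by the following rules.
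\begin{enumerate}
\item $\top$ is a formula in every context.
\item If $\varphi$ and $\psi$ are formulas in context $A$, then so are $\neg\varphi$ and $\varphi\wedge\psi$.
\item If $A\subseteq B$ are contexts and $\psi$ is a formula in context $B$, then $\exists_B\psi$ is a formula in context $A$.
\end{enumerate}
A \emph{sentence} is a formula in the empty context. The \emph{dimension} of a formula is the largest dimension of a context occurring in it.

For a Kan complex $Y$ and a map $f\colon A\to Y$ we define $Y\models\varphi(f)$ by induction. The connectives have their usual meaning. We have $Y\models(\exists_B\psi)(f)$ if $Y\models\psi(g)$ for some extension $g\colon B\to Y$ of $f$. The set of sentences true in $Y$ is denoted $\Th(Y)$. A map $u\colon Y\to Y'$ is \emph{elementary} if $Y\models\varphi(f)$ is always equivalent to $Y'\models\varphi(uf)$.
\end{definition}

The next lemma is a truncated form of the invariance theorems of \cite{BH25}. It lets us interpret formulas in any simplicial set, by passing to a Kan replacement.

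\begin{lemma}\label{lem:invariance}
The truth of $\varphi(f)$ depends only on the homotopy class of $f$. Suppose that $u\colon Y\to Y'$ is a map of connected Kan complexes inducing isomorphisms on $\pi_k$ for $k\le n$, and that $\dim\varphi<n$. Then $Y\models\varphi(f)$ if and only if $Y'\models\varphi(uf)$.
\end{lemma}

\begin{proof}
By induction, each formula in context $A$ defines a subset of $[A,Y]$. Indeed, by homotopy extension, $\exists_B\psi$ defines the image under $[B,Y]\to[A,Y]$ of the subset defined by $\psi$. The second claim follows because $[B,Y]\to[B,Y']$ is bijective when $\dim B<n$.
\end{proof}

We record what the language can express.

\begin{lemma}\label{lem:express}
\leavevmode
\begin{enumerate}
\item Let $A$ be a pointed context and $t\in\pi_k(A)$. Some formula in context $A$ holds of $f$ exactly when $f_*t=0$.
\item Fix a context $T$ and integers $i,j\ge2$. For $g\colon T\to Y$, let $\mathbb W(Y,g)$ be the structure consisting of the groups $\pi_i$, $\pi_j$ and $\pi_{i+j-1}$ of $(\Map(T,Y),g)$ together with the Whitehead product. From a first-order sentence $\theta$ about such structures one can compute a sentence $\theta^\circ$ such that
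\[
Y\models\theta^\circ\iff \mathbb W(Y,g)\models\theta\ \text{ for some } g.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By simplicial approximation there is a context $B\supseteq A$ that is equivalent under $A$ to the mapping cone of $t$. Take $\exists_B\top$.

(2) First let $T$ be a point. Represent a list of variables by the wedge of one sphere $\Delta^k/\partial\Delta^k$ for each variable. A quantifier then corresponds to adding a wedge summand, and the choice of $g$ corresponds to the inclusion $\emptyset\subseteq\Delta^0$.

We may assume that each atomic formula has one of the forms $x=y$, $x+y=z$ and $[x,y]=z$, with distinct variables. By (1), each of these finitely many forms is expressed by a fixed formula $\exists_B\top$. We move it to a larger wedge by taking the pushout of $B$.

For general $T$, apply this to $\Map(T,Y)$ and then replace every context $A$ by $A\times T$.
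\end{proof}

\subsection{Ultraproducts of Kan Complexes}
For Kan complexes $Y_i$ and an ultrafilter $\U$ on the index set, let $\prod_\U Y_i$ be the levelwise ultraproduct. If all $Y_i$ equal $Y$, we write $Y^\U$. For this construction in homotopy theory see \cite{BSS20}, and \cite{Ras21} for general filters.

\begin{lemma}[{\L}o\'s]\label{lem:los}
The simplicial set $\prod_\U Y_i$ is a Kan complex. It satisfies $\varphi([f_i])$ if and only if $\{i: Y_i\models\varphi(f_i)\}\in\U$. In particular, the diagonal $Y\to Y^\U$ is elementary.
\end{lemma}

\begin{proof}
A map out of a context is a finite tuple of simplices subject to finitely many equations. So the Kan conditions and our formulas are ordinary first-order statements about the many-sorted structure $(Y_0,Y_1,\dots)$, and the usual theorem of {\L}o\'s applies.
\end{proof}

\subsection{Completions}\label{sub:completions}
Let $J=\Z[1/p]$ if $R=\Z_p$, and let $J=\Q$ if $R=\Zh$. An abelian group $V$ is \emph{$R$-complete} if $\Hom(J,V)=\Ext(J,V)=0$. Such groups are closed under kernels, cokernels and extensions. They are naturally $R$-modules, since $V\cong\Ext(J/\Z,V)$, and every homomorphism between them is $R$-linear. See \cite[Chapter VI]{BK72}.

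\begin{definition}
Let $V$ be a finitely generated abelian group. A homomorphism $V\to V'$ is an \emph{$R$-completion} if it is isomorphic to $V\to V\otimes R$. A map from an admissible space to a connected space is an \emph{$R$-completion} if it is an isomorphism on $\pi_1$ and an $R$-completion on $\pi_k$ for all $k\ge2$.
\end{definition}

\begin{lemma}\label{lem:five}
Consider a map between two five-term exact sequences of abelian groups. If the four outer maps are $R$-completions, then so is the middle one.
\end{lemma}

\begin{proof}
The middle source is finitely generated. The middle target is an extension of a kernel by a cokernel of maps of $R$-complete groups, so it is $R$-complete. Now tensor the source sequence with the flat module $R$ and apply the five lemma.
\end{proof}

Let $Y$ be connected with finite fundamental group $\pi$. We define $Y_{\Z_p}=Y_p$ by applying Bousfield--Kan $p$-completion to the fibres of $Y\to\Wb\pi$. We define $Y_{\Zh}=\widehat Y$ in the same way, using the product of all $p$-completions, and we put $Y_\Z=Y$. For admissible $Y$ the map $Y\to Y_R$ is an $R$-completion, and $\widehat Y$ is the profinite completion. We use the same letter for a map into $Y$ and for its composites with such canonical maps.

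\begin{lemma}\label{lem:compare}
Let $X\to M$ be a map of admissible spaces that is an isomorphism on $\pi_k$ for $k\le n$, where $n\ge2$. Let $M\to M'$ be an $R$-completion. If $\dim\varphi<n$, then for every $f\colon A\to X$,
\[
X_R\models\varphi(f)\iff M'\models\varphi(f).
\]
\end{lemma}

\begin{proof}
We have maps $X_R\to M_R\to M'_R\leftarrow M'$ under $X$. By the computation of the homotopy groups of a completion \cite[VI.5.1]{BK72}, the first is an isomorphism on $\pi_k$ for $k\le n$, and the other two are equivalences. Apply \cref{lem:invariance}.
\end{proof}

\subsection{Decidable and Undecidable Rings}\label{sub:rings}
For a sentence $\theta$ in the language of rings, let $S(\theta)=\{p:\Z_p\models\theta\}$.

\begin{theorem}[Ax--Kochen \cite{AK}, Ershov \cite{Ers65}, Ax \cite{Ax68}]\label{thm:ax}
\leavevmode
\begin{enumerate}
\item Given $\theta$ and $p$, one can decide whether $p\in S(\theta)$. Given $\theta$, one can decide whether $S(\theta)$ is finite, and list it if so.
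\item Up to a finite set, $S(\theta)$ is a Boolean combination of sets of the form $\{p: q\text{ has a root modulo }p\}$ with $q\in\Z[x]$. It has a rational Dirichlet density, which is positive unless $S(\theta)$ is finite.
\end{enumerate}
\end{theorem}

The following consequence is well known; compare \cite{DM22}.

\begin{corollary}\label{cor:zhat}
The theory of the ring $\Zh$ is decidable.
\end{corollary}

\begin{proof}
The Feferman--Vaught theorem \cite{FV59} effectively turns a sentence about $\prod_p\Z_p$ into a statement about finitely many sets $S(\theta_i)$ in the Boolean algebra of all sets of primes. By quantifier elimination for atomic Boolean algebras, its truth can be computed from the cardinalities of the Boolean combinations of these sets. Each combination has the form $S(\theta')$, so \cref{thm:ax} gives its cardinality.
\end{proof}

\begin{theorem}[J.~Robinson \cite{Rob59}]\label{thm:robinson}
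The subring $\Z$ is first-order definable in every number field.
\end{theorem}

\section{The Theories of the Completions}\label{sec:completions}
In this section $X$ is a connected finite simplicial set with finite fundamental group $\pi$. We first model $X$ and all its completions by one system of polynomials. We then translate formulas into the language of rings.

\subsection{Polynomial Models}
Models of homotopy types by integer-valued polynomials were studied by Ekedahl \cite{Eke02}. We need a version that is computable, and we obtain it from the lower central series $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ of the loop group. A simplicial group is \emph{free} if it is levelwise free, with bases that are preserved by the degeneracies.

\begin{theorem}[Curtis \cite{Cur65}]\label{thm:curtis}
If $G'$ is a connected free simplicial group, then $\Gamma_rG'$ is $n$-connected for $r\ge2^n$.
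\end{theorem}

\begin{proposition}\label{prop:poly}
For each $n\ge2$ there are Kan complexes $M(R)$ and maps $X\to M(\Z)\to M(R)$ with the following properties.
\begin{enumerate}
\item $M(\Z)$ is admissible, and $X\to M(\Z)$ is an isomorphism on $\pi_k$ for $k\le n$.
\item $M(\Z)\to M(R)$ is an $R$-completion.
\item $M(R)_k=\pi^k\times R^{m_k}$. Each simplicial operator $\delta$ acts by
\[
(a,x)\mapsto(\delta a,Q_{\delta,a}(x)),
\]
where $Q_{\delta,a}$ is a tuple of integer-valued polynomials that does not depend on $R$.
\end{enumerate}
The numbers $m_k$, the polynomials and the map $X\to M(\Z)$ can be computed from $X$ and $n$.
\end{proposition}

\begin{proof}
{\it The model over $\Z$:} After collapsing a maximal tree we may assume that $X$ is reduced. Its loop group $G=GX$ is free and levelwise finitely generated, and $\pi_0G=\pi$. We compute $\pi$ by coset enumeration.

Let $G'$ be the kernel of $G\to\pi$, which is connected. Choose a Schreier transversal $\tau\colon\pi\to G_0$. Its iterated degeneracies are Schreier transversals in every $G_k$. The resulting finite Schreier bases of the groups $G'_k$ are preserved by the degeneracies, so $G'$ is free.

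Put $r=2^n$, $H=G/\Gamma_rG'$ and $M(\Z)=\Wb H$. By \cref{thm:curtis}, the explicit map $X\to\Wb G\to\Wb H$ is an isomorphism on $\pi_k$ for $k\le n$. Each $H_k$ is virtually a finitely generated nilpotent group, so $M(\Z)$ is admissible. This proves (1).

{\it Coordinates:} Let $u_1,\dots,u_m$ be the basic commutators of weight less than $r$ in the basis of $G'_k$. Every element of $H_k$ can be written uniquely as
\[
\tau(a)\,u_1^{x_1}\cdots u_m^{x_m},\qquad a\in\pi,\ x\in\Z^m .
\]
By a theorem of Hall \cite{Hal69}, products and powers in the free nilpotent group $G'_k/\Gamma_rG'_k$ are given by integer-valued polynomials in $x$ and the exponent. These polynomials are computable \cite{LS98}.

A homomorphism $\phi$ between two such groups sends $\prod u_i^{x_i}$ to $\prod\phi(u_i)^{x_i}$, so it is also given by computable integer-valued polynomials. This applies to conjugation by $\tau(a)$ and to the simplicial operators. Hence, once the entries in $\pi$ are fixed, all the structure maps of $H$ are polynomial.

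{\it The model over $R$:} For $R\ne\Z$, the subring $\Z$ is dense in the compact ring $R$. So the same polynomials take values in $R$ and satisfy the same identities there. They define a simplicial group $H(R)$ with $H(R)_k=\pi\times R^m$. Put $M(R)=\Wb H(R)$. Then (3) holds.

{\it Homotopy groups:} The groups $L_i=\Gamma_iG'/\Gamma_{i+1}G'$ are levelwise finitely generated and free abelian. They are connected, because $L_1$ is connected and $L_i$ is a quotient of $L_1^{\otimes i}$. The closures of the images of the $\Gamma_iG'$ form a finite normal series of $H(R)$ with quotients $\pi$ and $L_i\otimes R$ for $i<r$.

Since $R$ is flat, $\pi_kL_i\to\pi_k(L_i\otimes R)$ is an $R$-completion. By \cref{lem:five} and induction along the series, $\pi_kH\to\pi_kH(R)$ is an $R$-completion for $k\ge1$. On $\pi_0$ it is the identity of $\pi$. This proves (2).
\end{proof}

\subsection{The Decision Procedure}

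\begin{proposition}\label{prop:translate}
From $X$, a formula $\varphi$ in context $A$ and a simplicial map $f\colon A\to X$, one can compute a sentence $\theta$ in the language of rings such that, for every $R$,
\[
X_R\models\varphi(f)\iff R\models\theta .
\]
\end{proposition}

\begin{proof}
Choose $n>\max(\dim\varphi,1)$ and construct $M(R)$ as in \cref{prop:poly}. By \cref{lem:compare} we may replace $X_R$ by $M(R)$.

A map from a context $B$ to $M(R)$ is determined by its values on the non-degenerate simplices. It therefore consists of a map $b\colon B\to\Wb\pi$, of which there are finitely many, and a tuple $x$ in $R$ satisfying finitely many polynomial equations that depend on $b$. Since $R$ is torsion-free, we may clear denominators in these equations.

By induction we obtain, for every formula $\psi$ in context $B$ and every $b$, a ring formula $\psi_b(x)$ that defines $\psi$ over every $R$. A quantifier $\exists_C$ becomes a finite disjunction over the extensions of $b$ to $C$, followed by existential quantifiers over $R$. Finally, $f$ determines a map $a\colon A\to\Wb\pi$ and a computable tuple of integers. Substituting this tuple into $\varphi_a$ gives $\theta$.
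\end{proof}

Combining this with \cref{thm:ax} and \cref{cor:zhat} gives our first main result.

\begin{theorem}\label{thm:completions}
Given $X$, $\varphi$ and $f$ as above, put $S=\{p:X_p\models\varphi(f)\}$.
\begin{enumerate}
\item One can decide whether $\widehat X\models\varphi(f)$.
\item One can decide membership in $S$. One can also decide whether $S$ or its complement is finite, and list it if so.
\item Up to a finite set, $S$ is a Boolean combination of sets of primes modulo which given integer polynomials have a root. In particular, $S$ has a rational Dirichlet density.
\end{enumerate}
\end{theorem}

\section{Rational H-Spaces}\label{sec:H}
In this section $X$ is admissible with fundamental group $\pi$, and its universal cover is a rational H-space. We build a second model of $X$, which uses only the additive structure of $\Z$. This model need not be computable, because we only use it to compare $X$ with its completions.

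\subsection{An Additive Model}
Fix $n\ge2$ and let $P$ be the $n$-th Postnikov section of $X$. Let $V_k$ be the $\pi$-lattice $\pi_kX/\text{torsion}$, and put
\[
K=\prod_{k=2}^nK(V_k,k).
\]
We use the Dold--Kan model, so $K$ is a simplicial abelian group with a $\pi$-action that is levelwise finitely generated and free. Comparing a rational H-space with such a product is a standard device; see \cite{Zab76,Man23}.

\begin{lemma}\label{lem:h}
There is a map $h\colon P\to K_\pi$ that is an isomorphism on $\pi_1$ and whose homotopy fibre has finitely many non-zero homotopy groups, all finite and abelian.
\end{lemma}

\begin{proof}
The rational Hurewicz map $V_k\otimes\Q\to H_k(\widetilde P;\Q)$ is injective. Since $\pi$ is finite, it has an equivariant retraction. This retraction is an element of
\[
H^k(\widetilde P;V_k\otimes\Q)^\pi=H^k(P;V_k\otimes\Q).
\]
As $P$ is admissible, a non-zero multiple of it lifts to $H^k(P;V_k)$. Together these classes define a map $h$ over $\Wb\pi$. On $\pi_k$ it is a non-zero multiple of the projection to $V_k$, so it has finite kernel and cokernel. The fundamental group of the fibre is the cokernel on $\pi_2$, and so it is abelian.
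\end{proof}

The next result says that $h$ is pulled back from a finite quotient of $K$.

\begin{proposition}\label{prop:finite}
There are an integer $N\ge1$, a levelwise finite simplicial set $F$ and a Kan fibration $F\to(K/NK)_\pi$ such that
\[
P\simeq K_\pi\times_{(K/NK)_\pi}F .
\]
\end{proposition}

\begin{proof}
We use the Moore--Postnikov tower of $h$. It is finite, it starts at $K_\pi$, and all its stages have fundamental group $\pi$. Each stage is obtained from the previous one, say $E$, by pulling back
\[
WK(C,j)_\pi\to K(C,j+1)_\pi
\]
along a map over $\Wb\pi$. Here $C$ is a finite $\pi$-module, and the map represents a class $\kappa\in H^{j+1}(E;C)$ with local coefficients \cite{Rob72}. We show by induction that every stage has the required form. For $K_\pi$ we take $N=1$ and $F=\Wb\pi$.

Suppose that $E=K_\pi\times_{(K/NK)_\pi}F$. For each multiple $N'$ of $N$ put
\[
E_{N'}=(K/N'K)_\pi\times_{(K/NK)_\pi}F .
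\]
Then $E\to E_{N'}$ is a fibration with fibre $N'K\cong K$. We claim that
\begin{equation}\label{eq:colim}
\mathop{\mathrm{colim}}_{N'}H^*(E_{N'};C)\xrightarrow{\ \cong\ }H^*(E;C).
\end{equation}

By the theorems of Cartan and Serre, $H^*(K;\F_p)$ is generated by the fundamental classes under products and Steenrod operations. Hence the self-map of $K$ given by multiplication by $p$ induces zero on $\widetilde H^*(K;\F_p)$. By induction along a composition series of the abelian group $C$, multiplication by $|C|$ induces zero on $\widetilde H^*(K;C)$.

Now consider the Serre spectral sequences
\[
H^a\big(E_{N'};H^b(N'K;C)\big)\Longrightarrow H^{a+b}(E;C).
\]
The transition map from $N'$ to $|C|N'$ is zero on the rows $b>0$. So the colimit of these spectral sequences is concentrated in the row $b=0$, which proves \eqref{eq:colim}.

Thus $\kappa$ is represented by a map $E_{N'}\to K(C,j+1)_\pi$ over $\Wb\pi$ for some $N'$. Let $F'$ be the pullback of $WK(C,j)_\pi$ along this map. It is levelwise finite, and $F'\to E_{N'}\to(K/N'K)_\pi$ is a Kan fibration. Its pullback to $K_\pi$ is the pullback of $WK(C,j)_\pi$ to $E$, which is the next stage of the tower.
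\end{proof}

\begin{definition}
Fix $N$ and $F$ as in \cref{prop:finite}. Let $D$ be an abelian group with an element $1$ that induces an isomorphism $\Z/N\to D/ND$. Define the Kan complex
\[
E(D)=(K\otimes D)_\pi\times_{(K/NK)_\pi}F .
\]
It is functorial for homomorphisms that preserve $1$.
\end{definition}

\begin{lemma}\label{lem:E}
We have $E(\Z)\simeq P$, and $E(\Z)\to E(\Zh)$ is a $\Zh$-completion. Moreover, $E(D)^\U\cong E(D^\U)$ for every ultrafilter $\U$, compatibly with the diagonal maps.
\end{lemma}

\begin{proof}
The first claim is \cref{prop:finite}. The fibration $E(D)\to F$ has simply connected fibre $K\otimes ND$. The homotopy groups of $F$ are finite, so the higher ones are their own $\Zh$-completions. The second claim now follows from \cref{lem:five}. The last claim holds because $K$ is levelwise free of finite rank, while $W\pi$ and $F$ are levelwise finite.
\end{proof}

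\subsection{The Local--Global Principle}
We need one classical fact about abelian groups; compare \cite{Ekl73}. We include a proof in order to keep track of the element $1$. Write $\mathfrak c=2^{\aleph_0}$.

\begin{lemma}\label{lem:split}
Let $\U$ be a non-principal ultrafilter on $\mathbb N$, and let $D$ be $\Z$ or $\Zh$. There is an isomorphism of abelian groups $D^\U\cong\Zh\oplus\Q^{(\mathfrak c)}$ that sends $1$ to $(1,0)$.
\end{lemma}

\begin{proof}
Taking limits along $\U$ in the compact group $\Zh$ gives a homomorphism $\lambda\colon D^\U\to\Zh$. It is onto, since every element of $\Zh$ is the limit of a sequence of integers. Its kernel is $D_0=\bigcap_m mD^\U$.

Since $D^\U$ is torsion-free, $D_0$ is a rational vector space. It has at most $\mathfrak c$ elements, and it contains the product of the sequence $(i!)_i$ with $\Z^\U$. So its dimension is $\mathfrak c$. Since $D_0$ is injective and meets $\Z\cdot1$ trivially, there is a retraction $\rho\colon D^\U\to D_0$ with $\rho(1)=0$. The required isomorphism is $(\lambda,\rho)$.
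\end{proof}

\begin{theorem}\label{thm:hasse}
The map $X\to\widehat X$ is elementary.
\end{theorem}

\begin{proof}
Given $\varphi$, choose $n>\max(\dim\varphi,1)$. By \cref{lem:E,lem:split} there are isomorphisms of simplicial sets
\[
E(\Z)^\U\cong E(\Z^\U)\cong E(\Zh^\U)\cong E(\Zh)^\U .
\]
The middle one comes from an isomorphism that preserves $1$, so all of them commute with the maps from $E(\Z)$. By \cref{lem:los}, the map $E(\Z)\to E(\Zh)$ is elementary. By \cref{lem:compare,lem:E}, for every $f\colon A\to X$ we then have
\[
X\models\varphi(f)\iff E(\Z)\models\varphi(f)\iff E(\Zh)\models\varphi(f)\iff\widehat X\models\varphi(f).\qedhere
\]
\end{proof}

Taking ultraproducts over the primes instead gives a zero--one law.

\begin{theorem}\label{thm:zeroone}
For every sentence $\varphi$, the set $\{p:X_p\models\varphi\}$ is finite or cofinite.
\end{theorem}

\begin{proof}
Choose $n>\max(\dim\varphi,1)$. Suppose that $p$ divides the order of no homotopy group of the fibre of $h$. Then the composite $P\to K_\pi\to(K\otimes\Z_p)_\pi$ is a $\Z_p$-completion. By \cref{lem:compare} we may therefore replace $X_p$ by $(K\otimes\Z_p)_\pi$ for almost all $p$.

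For a non-principal ultrafilter $\U$ on the primes,
\[
\prod\nolimits_\U(K\otimes\Z_p)_\pi\cong\Big(K\otimes\prod\nolimits_\U\Z_p\Big)_\pi .
\]
The group $\prod_\U\Z_p$ is torsion-free, divisible and of cardinality $\mathfrak c$, so it is isomorphic to $\Q^{(\mathfrak c)}$. Hence the ultraproduct does not depend on $\U$. By \cref{lem:los}, our set of primes lies in all non-principal ultrafilters or in none. So it is cofinite or finite.
\end{proof}

\section{All Other Complexes}\label{sec:nonH}
Until \cref{sub:dichotomy}, $X$ is admissible and its universal cover $Y$ is not a rational H-space. We find a non-trivial Whitehead product in a mapping space into $X$, and we use it to define multiplication.

\subsection{A Whitehead Product of Infinite Order}
The first non-zero rational $k$-invariant is detected by a higher Whitehead product \cite{AA78}; this is also the source of the Diophantine equations in \cite{Man23}. Passing to a mapping space turns it into an ordinary Whitehead product, which is everywhere defined and bilinear.

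\begin{proposition}\label{prop:whitehead}
There are a context $T$, a map $g\colon T\to X$, integers $i,j\ge2$, and elements $a\in\pi_i$ and $b\in\pi_j$ of $(\Map(T,X),g)$ such that $[a,b]$ has infinite order.
\end{proposition}

\begin{proof}
{\it The obstruction:} Let $n$ be least such that the rational $k$-invariant in $H^{n+1}(P_{n-1}Y;\pi_nY\otimes\Q)$ is non-zero, where $P_{n-1}Y$ is the Postnikov section. Then $P_{n-1}Y$ is rationally a product of Eilenberg--Mac Lane spaces. Its rational cohomology is the free graded-commutative algebra $\Lambda V$ on $V=\Hom(\pi_{<n}Y,\Q)$.

Choose a non-zero component $\kappa\in\Lambda V$ of the $k$-invariant. It pulls back to zero in $H^{n+1}(Y;\Q)$. Let $s$ be the least word length occurring in $\kappa$, and let $q\in\Lambda^sV$ be the corresponding part. For degree reasons $s\ge2$.

Choose a monomial $v_1\cdots v_s$ that occurs in $q$, with respect to a homogeneous basis of $V$. Put $n_k=|v_k|\ge2$ and $\Pi=S^{n_1}\times\dots\times S^{n_s}$. Let $t_k\in H^{n_k}(\Pi;\Q)$ be the standard classes. For $x_k\in\pi_{n_k}Y\otimes\Q$, let $q(x_1,\dots,x_s)$ be the coefficient of $t_1\cdots t_s$ in the image of $q$ under the algebra map
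\[
v\mapsto\sum_k\langle v,x_k\rangle t_k .
\]
This is a multilinear function. It is non-zero when $x_k$ is the basis vector dual to $v_k$, and we fix this choice of the $x_k$.

Suppose that $e\colon\Pi\to Y$ restricts to $e_k\in\pi_{n_k}Y$ on the factors. Then $e^*v$ equals $\sum_k\langle v,e_k\rangle t_k$ modulo products of the $t_k$. Any product of more than $s$ of the $t_k$ vanishes. Since $e^*\kappa=0$, we obtain
\begin{equation}\label{eq:obstruction}
q(e_1,\dots,e_s)=0 .
\end{equation}

{\it A partial map:} Let $T=S^{n_3}\times\dots\times S^{n_s}$, which is a point if $s=2$. Let $B=(S^{n_1}\vee S^{n_2})\times T\subseteq\Pi$. The classes $\sum_k\langle v,x_k\rangle t_k$ define a map from $B$ to the rationalization of $P_{n-1}Y$. Since $\dim B\le n-1$, this map lifts to $Y_\Q$.

The fibre of $Y\to Y_\Q$ is connected, and its homotopy groups are abelian torsion groups. So the successive obstructions to lifting further to $Y$ are elements of finite order in groups $\widetilde H^*(B;C)$. Taking a map of degree $m$ on every sphere gives a self-map of $B$. It multiplies the summand of $\widetilde H^*(B;C)$ belonging to each cell by a positive power of $m$. Hence each obstruction vanishes after we precompose with such a self-map.

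After finitely many steps we obtain a map $w\colon B\to Y$ whose restrictions $w_k$ to the spheres are non-zero rational multiples of the $x_k$. In particular, $q(w_1,\dots,w_s)\ne0$.

{\it The product:} Compose $w$ with $Y\to X$, and let $g$ be its restriction to $T$. By adjunction we get elements $a\in\pi_{n_1}$ and $b\in\pi_{n_2}$ of $(\Map(T,X),g)$. Suppose that $m[a,b]=[ma,b]=0$ for some $m\ge1$. Then $(ma,b)$ extends over $S^{n_1}\times S^{n_2}$. This gives a map $\Pi\to X$, which lifts to $Y$ and restricts to $mw_1,w_2,\dots,w_s$ on the factors. That contradicts \eqref{eq:obstruction}.
\end{proof}

We fix $T$, $i$ and $j$ for the rest of the section. We also need control over the homotopy groups at all other base points.

\begin{lemma}\label{lem:mapping}
Let $k\ge2$.
\begin{enumerate}
\item For every $g\colon T\to X$ and every prime $p$, the group $\pi_k(\Map(T,X),g)$ is finitely generated, and its map to $\pi_k(\Map(T,X_p),g)$ is a $\Z_p$-completion.
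\item There is a number $c_k$ such that, for every prime $p$ and every $g\colon T\to X_p$, the group $\pi_k(\Map(T,X_p),g)$ is $\Z_p$-complete and is generated as a $\Z_p$-module by $c_k$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the cells of $T$. Adding a vertex multiplies the mapping space by the target. If $T$ is obtained from $T'$ by attaching a cell of dimension $d\ge1$, then there is an exact sequence of abelian groups
\[
\pi_{k+1}\Map(T',X)\to\pi_{k+d}X\to\pi_k\Map(T,X)\to\pi_k\Map(T',X)\to\pi_{k+d-1}X,
\]
and similarly for $X_p$. Now (1) follows from \cref{lem:five}.

For (2), the sequence shows that the group is $\Z_p$-complete. It also shows that the group has a filtration with one quotient for each $d$-cell of $T$, and that this quotient is a subquotient of $\pi_{k+d}X\otimes\Z_p$. Such a subquotient needs no more generators than $\pi_{k+d}X$ does.
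\end{proof}

\subsection{Defining Arithmetic}
Recovering a ring from a bilinear map is a standard technique in the model theory of nilpotent groups; see \cite{Mya90}. We prove the version that we need.

\begin{lemma}\label{lem:scalars}
Let $\mu\colon V_1\times V_2\to V_3$ be a bilinear map of finitely generated abelian groups that takes a value of infinite order. Then there are an integer $m$, subgroups $I\subseteq S\subseteq V_2^m$ and a multiplication on $S/I$, all definable with parameters, that make $S/I$ a ring isomorphic to $\Z$.
\end{lemma}

\begin{proof}
Let $\overline V$ be the quotient of $V_1$ by the left kernel of $\mu$. It has an element of infinite order. Choose generators $b_1,\dots,b_m$ of $V_2$. Let $S_0\subseteq V_2^m$ be the definable subgroup of those tuples $b'$ such that for every $x\in\overline V$ there is an $x'\in\overline V$ with
\[
\mu(x',b_k)=\mu(x,b'_k)\qquad\text{for all }k .
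\]
The element $x'$ is unique. So we obtain a homomorphism $S_0\to\End(\overline V)$, and the resulting action of $S_0$ on $\overline V$ is definable.

Its image $\Lambda$ consists of those $\alpha$ such that for every $b\in V_2$ there is a $b'\in V_2$ with $\mu(\alpha x,b)=\mu(x,b')$ for all $x$. Hence $\Lambda$ is a subring of $\End(\overline V)$, and its multiplication is definable.

The centre $Z$ of $\Lambda$ is a definable commutative ring of characteristic zero whose additive group is finitely generated. Choose a prime ideal $\mathfrak p$ of $Z$ with $\mathfrak p\cap\Z=0$. It is finitely generated, and so it is definable with parameters. The fraction field of $Z/\mathfrak p$ is a number field, and it is interpretable in $Z/\mathfrak p$ by pairs. By \cref{thm:robinson}, the subring $\Z\subseteq Z/\mathfrak p$ is definable. Let $S$ and $I$ be the preimages in $S_0$ of $\Z+\mathfrak p$ and $\mathfrak p$.
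\end{proof}

\begin{theorem}\label{thm:arithmetic}
The theory of the ring $\Z$ is many-one reducible to $\Th(X)$.
\end{theorem}

\begin{proof}
By \cref{prop:whitehead} and \cref{lem:mapping}, \cref{lem:scalars} applies to $\mathbb W(X,g)$ for one map $g$. Fix the formulas that it provides, with parameters $c$. Let $\chi(c)$ be the first-order statement that these formulas define subgroups $I\subseteq S\subseteq\pi_j^m$ and a commutative ring structure on $S/I$, in which the sums of four squares are the non-negative elements of a discrete ordering. By Lagrange's theorem, $\chi(c)$ holds for some $g$ and $c$.

Now let $g$ and $c$ be arbitrary, subject to $\chi(c)$. The additive group of $S/I$ is finitely generated by \cref{lem:mapping}. So every element of $S/I$ is a root of a monic integer polynomial, and therefore lies between two integers. Since the ordering is discrete, $S/I\cong\Z$.

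For a ring sentence $\theta$, let $\theta_1$ say that there is a $c$ such that $\chi(c)$ holds and $S/I\models\theta$. By \cref{lem:express}, we have $\Z\models\theta$ if and only if $X\models\theta_1^\circ$.
\end{proof}

\subsection{Dependence on the Prime}
The same Whitehead product makes the zero--one law fail.

\begin{theorem}\label{thm:primes}
There is a sentence that holds in $X_p$ for infinitely many $p$ and fails in $X_p$ for infinitely many $p$.
\end{theorem}

\begin{proof}
Let $c_i$ be as in \cref{lem:mapping}, and choose a prime $\ell$ with $\ell-1>c_i$. Let $\theta$ be the first-order sentence stating that there are $b,b'\in\pi_j$ with the following properties.
\begin{enumerate}
\item The group $D=\pi_i/\ker[-,b]$ is non-zero.
\item The rule $[\alpha x,b]=[x,b']$ defines an endomorphism $\alpha$ of $D$.
\item $1+\alpha+\dots+\alpha^{\ell-1}=0$.
\end{enumerate}
In $\mathbb W(X_p,g)$ all three groups are $\Z_p$-complete, so the Whitehead product is $\Z_p$-bilinear.

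Suppose that $p\equiv1\pmod\ell$. Then $\Z_p$ contains a primitive $\ell$-th root of unity $\zeta$. Take $g$ and $b$ from \cref{prop:whitehead} and put $b'=\zeta b$. The element $[a,b]$ remains non-zero at $p$ by \cref{lem:mapping}, so $D\ne0$. The endomorphism $\alpha$ is multiplication by $\zeta$. Hence $X_p\models\theta^\circ$.

Suppose instead that $p$ is a primitive root modulo $\ell$. Then $1+x+\dots+x^{\ell-1}$ is irreducible over $\F_p$. If $\theta$ held for some $g$, then $D/pD$ would be a non-zero vector space over the field with $p^{\ell-1}$ elements. But its dimension over $\F_p$ is at most $c_i<\ell-1$. Hence $\theta^\circ$ fails in $X_p$.

By Dirichlet's theorem, each case occurs for infinitely many $p$.
\end{proof}

\subsection{The Dichotomy}\label{sub:dichotomy}

\begin{theorem}\label{thm:dichotomy}
Let $X$ be a connected finite simplicial set with finite fundamental group. The following are equivalent.
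\begin{enumerate}
\item The universal cover of $X$ is a rational H-space.
\item The map $X\to\widehat X$ is elementary.
\item $\Th(X)$ is decidable.
\item The theory of $\prod_\U X_p$ is the same for all non-principal ultrafilters $\U$ on the primes.
\end{enumerate}
A single algorithm decides $X\models\varphi(f)$ for all $X$ satisfying these conditions. If the conditions fail, then $\Th(X)$ is many-one equivalent to the theory of the ring $\Z$.
\end{theorem}

\begin{proof}
\cref{thm:hasse} shows that (1) implies (2). Given (2), the algorithm of \cref{thm:completions} for $\widehat X$ decides $X\models\varphi(f)$, which gives (3). If (1) fails, then the theory of $\Z$ reduces to $\Th(X)$ by \cref{thm:arithmetic}, so (3) fails. The reduction in the other direction is \cref{prop:translate} with $R=\Z$.

By \cref{lem:los}, condition (4) says that every sentence holds in $X_p$ for a finite or cofinite set of primes. By \cref{thm:zeroone,thm:primes}, this is equivalent to (1).
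\end{proof}

\section{The Genus and Examples}\label{sec:examples}

\subsection{Complexes with the Same Theory}
Two simply connected finite complexes have the same \emph{Mislin genus} if their localizations at every prime are equivalent \cite{HMR75}.

\begin{theorem}\label{thm:genus}
Let $X$ and $X'$ be simply connected finite simplicial sets. If $\Th(X)=\Th(X')$, then $X$ and $X'$ have the same Mislin genus. If $X$ is a rational H-space, then the converse holds.
\end{theorem}

\begin{proof}
Fix a prime $p$ and an integer $n$ larger than both dimensions. For $2\le k\le n$ choose generators $u_{k,1},\dots,u_{k,r_k}$ of $\pi_kX$. Consider the following statement about a Kan complex $Y$:
\begin{quote}
There is a map $f\colon X\to Y$ such that, for each $k$ with $2\le k\le n$, every $y\in\pi_kY$ has the form $\sum_l a_lf_*u_{k,l}+pz$ with $0\le a_l<p$ and $z\in\pi_kY$.
\end{quote}
By \cref{lem:express}(1), applied to the contexts $X\vee S^k\vee S^k$, this is a sentence. It holds in $X$, and hence in $X'$.

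By Nakayama's lemma, we obtain a map $f\colon X\to X'$ that is onto on $\pi_k\otimes\Z_{(p)}$ for $k\le n$. By symmetry there is such a map in the other direction. A surjective endomorphism of a finitely generated module is bijective, so $f$ is an isomorphism on these groups. It is then an isomorphism on $H_k(-;\Z_{(p)})$ for $k<n$, and so for all $k$. Thus $f$ is a $p$-local equivalence.

Conversely, suppose that $X$ is a rational H-space and that $X'$ has the same genus. Then $X'$ is a rational H-space and $\widehat X\simeq\widehat{X'}$. Now apply \cref{thm:hasse} to both spaces.
\end{proof}

\subsection{Two Examples}

\begin{example}
\cref{thm:dichotomy} shows that the theory of every odd sphere of dimension at least $3$ is decidable. The same holds for the quotient of a compact connected semisimple Lie group by any finite subgroup.

The Hilton--Roitberg manifold is an $S^3$-bundle over $S^7$ that lies in the genus of $Sp(2)$ but is not homotopy equivalent to it \cite{HR69,HMR75}. By \cref{thm:genus}, no sentence distinguishes these two manifolds.
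\end{example}

\begin{example}
The theory of $S^2$ is equivalent to true arithmetic, while that of $\widehat{S^2}$ is decidable. Here is an explicit sentence on which they differ. Let $B$ be obtained from $S^2\vee S^2$ by attaching a $4$-cell along the sum of the two Hopf maps. Let $\varphi$ say that some map out of $B$ is essential on the first sphere.

We have $\pi_2(S^2_R)\cong\pi_3(S^2_R)\cong R$. The Whitehead product is $R$-bilinear, and $[a,a]=\pm2(a\circ\eta)$, so composition with the Hopf map $\eta$ is $a\mapsto a^2$. Hence $\varphi$ holds in $S^2_R$ exactly when $a^2+b^2=0$ has a solution in $R$ with $a\ne0$. So $\varphi$ fails in $S^2$ and holds in $\widehat{S^2}$. It holds in $S^2_p$ precisely when $p\equiv1\pmod4$.
\end{example}

\section{Future Directions}\label{sec:future}
We close with three questions that our methods leave open.

{\bf Infinite Fundamental Groups:}
It is natural to expect a dichotomy for all nilpotent finite complexes, containing both \cref{thm:dichotomy} and Ershov's theorem on nilpotent groups. \cref{prop:poly} would then need a substitute for Curtis's connectivity bound.

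{\bf Complexity:}
Our algorithm passes through the theory of the ring $\Zh$, although the models of \cref{sec:H} are additive. An efficient construction of those models would reduce the decidable case directly to Presburger arithmetic.

{\bf The Undecidable Theories:}
Oger showed that two finitely generated nilpotent groups have the same theory exactly when they become isomorphic after taking the product with $\Z$ \cite{Oge91}. We do not give a corresponding classification for complexes that are not rational H-spaces. In the simply connected case, \cref{thm:genus} only shows that it refines the genus.

\end{document}
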